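\documentclass[a4paper,fleqn,reqno,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,chngcntr}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\counterwithin{section}{part}
\numberwithin{equation}{section}
\swapnumbers
\setlist[enumerate,1]{label=\textit{\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
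\newcommand{\ra}{\rangle}
\newcommand{\thetaq}{{\overline\theta}}
\newcommand{\qH}{quasi-Hamiltonian}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\title[Multiplicity free quasi-Hamiltonian manifolds]{A short proof of
  the classification of multiplicity free quasi-Hamiltonian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of Knop, the convex, multiplicity free, twisted \qH\
  manifolds of a simply connected compact Lie group correspond to
  convex spherical pairs. We give a short proof. It starts from the
  same local results on Hamiltonian manifolds as the original one, but
  passes from local to global by cutting small caps off convex
  sets. It needs no gerbes, no sheaf cohomology and no gluing of root
  systems. It also shows that isomorphisms extend from compact convex
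  subsets of the momentum image.
\end{abstract}

\maketitle

\section*{Introduction}

A Hamiltonian manifold $M$ of a compact connected Lie group $K$ is
multiplicity free, roughly speaking, if its momentum map separates
orbits. Such a manifold has two basic invariants: the momentum image
$\cP_M$, and a lattice $\Lambda_M$ which records the principal isotropy
group.

Delzant showed that these data determine a compact $M$ when $K$ is a
torus \cite{De88} or has rank two \cite{De90}, and he conjectured this
for all $K$. Locally over $\cP_M$ the conjecture follows from a theorem
of Losev \cite{Lo} on spherical varieties. The global statement was
proved by Knop \cite{Kn11}, who also determined the automorphisms of
$M$ and the pairs $(\cP_M,\Lambda_M)$ which occur.

In \cite{Kn22}, which supersedes \cite{Kn16}, Knop obtained the same
classification for the \qH\ manifolds of Alekseev--Malkin--Meinrenken
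\cite{AMM}, whose momentum map has values in $K$ and may be twisted by
an automorphism. His proof organizes the manifolds over the open
subsets of $\cP_M$ into a gerbe. Near each point, the band of this
gerbe is described by a finite root system. He shows that these
descriptions are compatible, that the finite root systems fit together
to an affine one, and that the higher cohomology of the resulting sheaf
vanishes. Mol's related classification \cite{Mo}, which applies when
the momentum map has values in the regular part of the group, is
cohomological as well.

Here we reprove Knop's theorem in full generality
(Theorem~\ref{thm:main}) without any of these steps. They are replaced
by two elementary observations.

The first is local and involves a single \emph{finite} root
system. Since its simple roots are linearly independent, an automorphism
over a small convex set is the product of a constant one and of the
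flow of an invariant function. The function can be cut off, so the
automorphism extends (Lemma~\ref{lem:extension}).

The second is that a compact convex set can be dismantled by cutting
off arbitrarily small caps, each of which meets the rest in a convex
set (Lemma~\ref{lem:caps}). An isomorphism can therefore be built one
cap at a time, and the root systems at different points never have to be
compared. This proves uniqueness, in the stronger form of an extension
theorem (Theorem~\ref{thm:extension}). Existence then follows from
uniqueness, since two pieces can always be glued along a convex overlap.

We also shorten the reduction to Hamiltonian manifolds
(Theorem~\ref{thm:local}). In \cite{Kn22} it is inverted by means of a
twisted double, a fusion product and a reduction. We write down the
$2$-form instead.

The deep local input is the same as in \cite{Kn22} and is not reproved:
the local models of multiplicity free \emph{Hamiltonian} manifolds, their
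uniqueness, and their automorphisms. It is stated in
Theorem~\ref{thm:input}. The vanishing theorems of \cite{Kn11} and
\cite{Kn22} are not used. Writing automorphisms as $\exp\nabla f$ and
testing them against simple roots are ideas of Knop, see
\cite[\S1.4]{Kn22}. The induction over caps is a convex version of the
bump method of Andreotti--Grauert \cite{AG}; compare also the
deformation lemma in \cite[\S2.7]{KS}.

\medskip\noindent
\textbf{Notation:} \emph{a)} Throughout, $K$ is a simply connected
compact Lie group with an automorphism $\tau$. Its Lie algebra $\fk$
carries a scalar product which is invariant under $K$ and $\tau$. We use
it to identify subspaces of $\fk$ with their duals.

\emph{b)} For subsets of a convex set $\cP$, the words ``open'' and
``neighborhood'' refer to the topology of $\cP$, and ``near $C$'' means
``on some open neighborhood of $C$''. The empty set counts as compact and
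convex. If $C\subseteq\cP$ is compact and convex, then its
$\varepsilon$-neighborhoods in $\cP$ are convex and form a neighborhood
basis of $C$.

\part{Convex sets and root systems}

This part contains the two observations. It does not involve group
actions on manifolds.

\section{Cutting off caps}

Let $\cP$ be a convex subset of a Euclidean space. A \emph{cut} of a
compact convex set $Q$ is a pair
\[
  Q^-=Q\cap\{\ell\le0\},\qquad Q^+=Q\cap\{\ell\ge0\},
\]
where $\ell$ is an affine function, possibly constant. The sets $Q^-$,
$Q^+$ and $Q^-\cap Q^+$ are again compact and convex.

\begin{lemma}\label{lem:caps}
  Let $\cU$ be an open cover of $\cP$ and let $C\subseteq\cP$ be compact
  and convex. Let $\cK$ be the set of compact convex $Q$ with
  $C\subseteq Q\subseteq\cP$. Suppose that some members of $\cK$ are
  called good, and that:
  \begin{enumerate}
  \item $C$ is good.
  \item Every good set has a neighborhood such that all members of $\cK$
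    contained in it are good.
  \item If $Q\in\cK$ has a cut such that $Q^-$ is a good member of $\cK$
    and $Q^+$ lies in a member of $\cU$, then $Q$ is good.
  \end{enumerate}
  Then all members of $\cK$ are good.
\end{lemma}

\begin{proof}
  Suppose there is a bad member. The intersection of a chain of bad
  members belongs to $\cK$. By compactness, each of its neighborhoods
  contains a member of the chain, so it is bad by \emph{b)}. Hence
  Zorn's lemma provides a minimal bad member $Q$.

  By \emph{a)} we have $Q\ne C$. As $Q$ is the convex hull of its extreme
  points, it has an extreme point $p\notin C$. Let $U$ be an open
  neighborhood of $p$ which misses $C$ and lies in a member of
  $\cU$. Since $Q\setminus\{p\}$ is convex, the convex hull of
  $Q\setminus U$ is a compact set not containing $p$. So there is an
  affine function $\ell$ with $\ell(p)>0$ and $\ell<0$ on
  $Q\setminus U$. Its cut satisfies $C\subseteq Q^-\subsetneq Q$ and
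  $Q^+\subseteq U$. Then $Q^-$ is good by minimality, and $Q$ is good by
  \emph{c)}, a contradiction.
\end{proof}

Non-compact sets will be handled by exhaustion. If $\cP$ is locally
compact, then every compact convex $C_1\subseteq\cP$ is the first term of
a chain
\begin{equation}\label{eq:exhaust}
  C_1\subseteq U_1\subseteq C_2\subseteq U_2\subseteq\cdots
\end{equation}
of convex sets with union $\cP$, where the $C_n$ are compact and the $U_n$
are open. Indeed, write $\cP$ as a union of compact sets
$D_1,D_2,\ldots$. Let $U_n$ be a convex open neighborhood of $C_n$ with
compact closure in $\cP$, and let $C_{n+1}$ be the convex hull of
$\overline{U_n}\cup D_n$.

\section{The extension lemma}\label{sec:extension}

Let $V$ be a Euclidean vector space and $\Lambda\subseteq V$ a lattice
with dual lattice $\Lambda^\vee$. Let $\exp:V\to A:=V/\Lambda^\vee$ be
the projection. Let $\Phi\subseteq\Lambda$ be a finite reduced root
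system whose coroots $2\alpha/\la\alpha,\alpha\ra$ lie in
$\Lambda^\vee$. It need not span $V$ and may be empty. Let $W$ be its
Weyl group, $S$ a set of simple roots and $V^+$ the corresponding closed
chamber. Recall that every $W$-orbit meets $V^+$ exactly once, and that
the stabilizer $W_x$ of $x\in V^+$ is generated by the reflections
$s_\alpha$ with $\alpha\in S$ and $\la\alpha,x\ra=0$
\cite[\S1.12]{Hu}.

Finally, let $\cP\subseteq V^+$ be a convex set with non-empty interior
in $V$. A map on an open subset of $\cP$ is \emph{smooth} if it extends
locally to a smooth map on an open subset of $V$. The interior of $\cP$
is dense in $\cP$, so such a map has a well defined Taylor series at every
point.

\begin{definition}\label{def:L}
  For $U\subseteq\cP$ open, $\fL(U)$ is the group of smooth maps
  $\phi:U\to A$ with the following properties. If $x\in U$ and
  $\phi=\exp\psi$ near $x$ with $\psi$ smooth, then
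  \begin{enumerate}[label=(L\arabic*)]
  \item $\psi$ is closed when viewed as a $1$-form by means of the scalar
    product,
  \item $\la\alpha,\psi(x)\ra\in\ZZ$ for all $\alpha\in\Phi$ with
    $\la\alpha,x\ra=0$,
  \item the Taylor series of $\psi-\psi(x)$ at $x$ is $W_x$-equivariant.
  \end{enumerate}
\end{definition}

These conditions do not depend on the lift $\psi$, and (L2) implies that
$W_x$ fixes $\phi(x)$. So $\fL$ is Knop's sheaf of smooth, closed,
$\Phi$-equivariant maps.

\begin{lemma}\label{lem:extension}
  Let $C\subseteq\cP$ be compact and convex. Then every section $\phi$ of
  $\fL$ defined near $C$ agrees near $C$ with an element of $\fL(\cP)$.
\end{lemma}

\begin{proof}
  We may assume that $C\ne\varnothing$ and that $\phi\in\fL(U)$ with
  $U\supseteq C$ open and convex. Then $\phi=\exp\psi$ for a smooth map
  $\psi:U\to V$. For $\alpha\in S$, the continuous function
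  $\la\alpha,\psi\ra$ has integer values on the convex set
  $U\cap\alpha^\perp$ by (L2). So it is a constant $n_\alpha\in\ZZ$
  there; put $n_\alpha=0$ if the set is empty. Since $S$ is linearly
  independent, there is $\xi\in V$ with
  \begin{equation}\label{eq:xi}
    \la\alpha,\xi\ra=n_\alpha\quad\text{for all }\alpha\in S.
  \end{equation}
  In particular, $\la\alpha,\xi\ra\in\ZZ$ for all $\alpha\in\Phi$.

  Let $f(x)$ be the integral of the $1$-form $\psi-\xi$ along the segment
  from a fixed interior point of $U$ to $x$. This is a smooth function on
  $U$. By (L1) and the Poincar\'e lemma we have $\psi=\xi+\nabla f$ on the
  interior of $U$, hence on $U$. Let $x\in U$. By \eqref{eq:xi}, the vector
  $\nabla f(x)$ is orthogonal to all simple roots which are orthogonal to
  $x$. So it is fixed by $W_x$. Together with (L3) this shows that the
  Taylor series of $\nabla f$ at $x$ is $W_x$-equivariant. Hence that of
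  $f$ is $W_x$-invariant.

  The set $C$ and the closure of $\cP\setminus U$ in $V$ are disjoint
  closed subsets of $V^+$. Their $W$-saturations are therefore closed and
  disjoint. By averaging we get a $W$-invariant smooth function $\varrho$
  on $V$ which is $1$ near $C$ and $0$ near $\cP\setminus U$. Let $h$ be
  the extension of $\varrho f$ by zero. It is smooth on $\cP$, and its
  Taylor series at any $x\in\cP$ is $W_x$-invariant. In particular,
  $\la\alpha,\nabla h(x)\ra=0$ for all $\alpha\in\Phi$ with
  $\la\alpha,x\ra=0$. Thus $\exp(\xi+\nabla h)$ satisfies (L1)--(L3) on all
  of $\cP$, and it equals $\phi$ near $C$.
\end{proof}

\part{The classification}

\section{Quasi-Hamiltonian manifolds}

We write $K\tau$ for the manifold $K$ with the action
$k*g=kg\,\tau(k)^{-1}$. For $g\in K$ let $\tau_g:=\Ad(g)\circ\tau$, an
orthogonal transformation of $\fk$. Let $\theta$ and $\thetaq$ be the left
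and right invariant Maurer--Cartan forms, and put
\[
  \chi:=\tfrac1{12}\la\theta,[\theta,\theta]\ra,\qquad
  \Theta:=\tfrac12(\thetaq+\tau^{-1}\theta),\quad\text{so that}\quad
  \Theta_g=\tfrac12(1+\tau_g^{-1})\,\thetaq_g.
\]
The vector field $g\mapsto\xi*g$ generated by $\xi\in\fk$ satisfies
\begin{equation}\label{eq:identities}
  \thetaq(\xi*g)=(1-\tau_g)\xi,\qquad
  \Theta(\xi*g)=\tfrac12(\tau_g^{-1}-\tau_g)\xi,\qquad
  \iota_\xi\chi=d\la\xi,\Theta\ra.
\end{equation}
The last identity follows from $d\theta=-\frac12[\theta,\theta]$ and
$d\thetaq=\frac12[\thetaq,\thetaq]$.

\begin{definition}
  A \emph{\qH\ $K\tau$-manifold} is a $K$-manifold $M$ with an invariant
  $2$-form $\omega$ and an equivariant smooth map $m:M\to K\tau$ such
  that, for all $x\in M$,
  \begin{enumerate}[label=(Q\arabic*)]
  \item $\omega(\xi x,v)=\la\xi,\Theta(m_*v)\ra$ for $\xi\in\fk$ and
    $v\in T_xM$,
  \item $d\omega=-m^*\chi$,
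  \item $\ker\omega_x=\{\xi x\mid\xi\in\ker(1+\tau_{m(x)})\}$.
  \end{enumerate}
\end{definition}

This definition will also be applied, with trivial twist, to closed
connected subgroups $L\subseteq K$. A \emph{Hamiltonian $L$-manifold} is
an $L$-manifold $N$ with an invariant symplectic form $\sigma$ and an
equivariant smooth map $\mu:N\to\fl$ such that
$\sigma(\xi y,v)=\la\xi,\mu_*v\ra$. In both settings, \emph{isomorphisms}
are equivariant diffeomorphisms which preserve the form and the momentum
map.

The orbit structure of $K\tau$ is classical, see \cite{MW} and
\cite[\S2]{Me}.

\begin{theorem}\label{thm:alcove}
  There are a $\tau$-stable maximal torus with Lie algebra $\ft$ and a
  polytope $\cA\subseteq\fa:=\ft^\tau$, the alcove, such that:
  \begin{enumerate}
  \item The exponential map induces a homeomorphism $\cA\to K\tau/K$.
  \item For $a\in\cA$, the stabilizer $K_{a\tau}$ of $\exp a\in K\tau$ is
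    connected and depends only on the open face of $\cA$ containing
    $a$. It has $\exp\fa$ as a maximal torus and $\RR_{\ge0}(\cA-a)$ as a
    Weyl chamber.
  \end{enumerate}
\end{theorem}

The references treat diagram automorphisms $\tau_0$. By \emph{a)} for
these, any $\tau$ is conjugate under an inner automorphism to some
$\Ad(\exp a_0)\circ\tau_0$ with $a_0$ in the alcove of $\tau_0$. Right
multiplication by $\exp a_0$ intertwines the actions of this twist and of
$\tau_0$, so the alcove is merely translated by $-a_0$.

We fix any $\fa$ and $\cA$ with these two properties. By \emph{a)}, a
momentum map $m$ induces a continuous invariant map $m_+:M\to\cA$. Its
image $\cP_M$ is the \emph{momentum image}. For $U\subseteq\cP_M$ open we
put $M_U:=m_+^{-1}(U)$. For a Hamiltonian manifold $N$ one defines $\mu_+$,
$\cP_N$ and $N_U$ in the same way, with a Weyl chamber in place of $\cA$.

\section{The local structure}

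Fix $a\in\cA$ and put $u:=\exp a$ and $L:=K_{a\tau}$. Then $L$ is the
fixed point group of $k\mapsto u\tau(k)u^{-1}$. Hence
$\fl=\ker(1-\tau_u)$, and $\fp:=\fl^\perp$ is the image of $1-\tau_u$. The
map
\[
  e:\fl\to K\tau:\zeta\mapsto\exp(\zeta)u
\]
is $L$-equivariant. By \eqref{eq:identities}, the image of its differential
at $0$ is complementary to the tangent space of the orbit $K*u$. By the
slice theorem there is an open ball $B\subseteq\fl$ around $0$ such that
$\exp:B\to L$ and
\begin{equation}\label{eq:slice}
  K\times^LB\to K\tau:[k,\zeta]\mapsto k*e(\zeta)
\end{equation}
are open embeddings. We take $B$ so small that $\cA-a$ agrees inside $B$
with the chamber $\RR_{\ge0}(\cA-a)$. Then the image of \eqref{eq:slice} is
the union of the orbits of $\exp b$, where $b$ runs through the convex set
$U_a:=\cA\cap(a+B)$.

The next statement is from \cite[\S2.3]{Kn22}. The passage from $M$ to $N$
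is the cross-section theorem of \cite[\S7]{AMM} and
\cite[Prop.~4.1]{Me}. We prove both directions at once by splitting the
$2$-form, as is done for bivector fields in \cite[\S8]{AKM}.

\begin{theorem}\label{thm:local}
  The assignment $M\mapsto N:=m^{-1}(e(B))$, with $\mu:=e^{-1}\circ m$,
  defines an equivalence between \qH\ $K\tau$-manifolds with
  $\cP_M\subseteq U_a$ and Hamiltonian $L$-manifolds with
  $\cP_N\subseteq U_a-a$, the morphisms being the isomorphisms. It commutes
  with restriction to invariant open subsets. Moreover, $M=K\times^LN$ and
  $m_+|_N=a+\mu_+$.
\end{theorem}

\begin{proof}
  Via $M=K\times^LN$, a $K$-manifold with an equivariant map to
  $K\times^LB$ is the same as an $L$-manifold with an equivariant map to
  $B$. The formula for $m_+$ holds because $e(\zeta)=\exp(a+\zeta)$ for
  $\zeta\in\fa$. So it remains to give a natural bijection between the
  admissible $2$-forms on $M$ and on $N$.

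  By \cite[\S3.3]{AMM} there is an invariant $2$-form $\varpi$ on $\fl$
  with the following property: as $\exp$ is an open embedding on $B$, the
  triple $(N,\sigma,\mu)$ is Hamiltonian if and only if
  $(N,\sigma+\mu^*\varpi,\exp\mu)$ is an untwisted \qH\ $L$-manifold. Thus it
  suffices to show that the pull-back $\omega\mapsto\omega_N$ is a bijection
  from the \qH\ forms on $(M,m)$ to those on $(N,\exp\mu)$.

  Let $y\in N$ and write $g:=m(y)=lu$ with $l=\exp\mu(y)$. Then
  $T_yM=T_yN\oplus\fp y$ and $\fp y\cong\fp$. The map $\tau_g=\Ad(l)\tau_u$
  preserves $\fl$ and $\fp$, and it equals $\Ad(l)$ on $\fl$. Hence $\Theta$
  and $\chi$ pull back under $l\mapsto lu$ to the corresponding untwisted
  forms on $L$. In particular, $\Theta(m_*T_yN)\subseteq\fl$. In view of
  \eqref{eq:identities}, axiom (Q1) at $y$ for all $\xi\in\fp$ is therefore
  equivalent to
  \begin{equation}\label{eq:split}
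    \omega(v+\xi y,v'+\xi'y)=\omega_N(v,v')
    +\tfrac12\la\xi,(\tau_g^{-1}-\tau_g)\xi'\ra
  \end{equation}
  for all $v,v'\in T_yN$ and $\xi,\xi'\in\fp$. Conversely, let $\omega_N$ be
  any $L$-invariant $2$-form on $N$. Then the right hand side of
  \eqref{eq:split} is skew symmetric, $L$-invariant and smooth in $y$, so it
  defines a unique $K$-invariant $2$-form $\omega$ on $M$. We check that, for
  forms related by \eqref{eq:split}, the axioms for $\omega$ are equivalent
  to those for $\omega_N$. By invariance it suffices to do this at points of
  $N$.

  (Q1): Only $\xi\in\fl$ is left to consider. Then both sides vanish for
  $v\in\fp y$, and for $v\in T_yN$ we get (Q1) for $\omega_N$.

  (Q2): Assume (Q1). Cartan's formula and \eqref{eq:identities} give
  $\iota_\xi d\omega=-d\iota_\xi\omega=-\iota_\xi m^*\chi$ for all
  $\xi\in\fk$. So $d\omega+m^*\chi$ vanishes if and only if its pull-back to
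  $N$ does.

  (Q3): By \eqref{eq:slice} the stabilizer of $g$ lies in $L$, so $1-\tau_g$
  is injective on $\fp$. Since
  $\tau_g^{-1}-\tau_g=\tau_g^{-1}(1-\tau_g)(1+\tau_g)$, formula
  \eqref{eq:split} yields
  \[
    \ker\omega_y=\ker(\omega_N)_y\oplus\big(\fp\cap\ker(1+\tau_g)\big)y.
  \]
  The claim follows because $\ker(1+\tau_g)$ is the direct sum of
  $\fl\cap\ker(1+\Ad l)$ and $\fp\cap\ker(1+\tau_g)$.
\end{proof}

\section{Multiplicity free manifolds}

The definitions in this section and the next are those of \cite{Kn22},
except for the auxiliary Definition~\ref{def:realization}.

\begin{definition}
  A Hamiltonian or \qH\ manifold $M$ is \emph{multiplicity free} if it is
  non-empty and connected, the map $m_+:M\to\cP_M$ is open with connected
  fibers, and $\dim M/K=\dim\cP_M$. It is \emph{convex} if moreover $\cP_M$
  is convex.
\end{definition}

\begin{lemma}\label{lem:homeo}
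  Assume that $\cP_M$ is convex and non-empty. Then $M$ is multiplicity free
  if and only if $m_+$ induces a homeomorphism $M/K\to\cP_M$.
\end{lemma}

\begin{proof}
  The condition is sufficient since $K$ is connected. For the converse,
  recall that a connected Hamiltonian $L$-manifold $N$ satisfies
  $\dim N/L=\dim\cP_N$ if and only if $N/L\to\cP_N$ has discrete fibers
  \cite[\S2]{Kn11}. In the \qH\ case, apply this to the connected components
  of the manifolds which Theorem~\ref{thm:local} attaches to
  $m_+^{-1}(U_a)$, for $a\in\cP_M$. Their orbit spaces are open in $M/K$ and
  their momentum images are open in $\cP_M-a$, so the dimensions agree. In
  either case, the fibers of $M/K\to\cP_M$ are discrete and connected. So this
  map is a continuous open bijection.
\end{proof}

In particular, $m_+:M\to\cP_M$ is then proper, and for Hamiltonian manifolds
we recover the convex multiplicity free manifolds of \cite[\S2]{Kn11}.

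Let $M$ be convex and multiplicity free. Choose $b$ in the relative interior
of $\cP_M$ and $x\in M$ with $m(x)=\exp b$ (in the Hamiltonian case, with
$\mu(x)=b$). Then $\Lambda_M$ is the group of those characters of the torus
$\exp\fa$ which are trivial on the stabilizer of $x$ in that torus. We regard
it as a subgroup of $\fa$, where $\lambda\in\fa$ stands for
$\exp\xi\mapsto e^{2\pi i\la\lambda,\xi\ra}$.

In the Hamiltonian case, $\Lambda_M$ is independent of $b$ and $x$, it is a
lattice in the vector space parallel to the affine span of $\cP_M$, and
together with $\cP_M$ it determines the principal isotropy group
\cite[Lemma~2.3 ff.]{Kn11}. In the \qH\ case, Theorem~\ref{thm:local} then
shows that it is independent of $x$ and locally constant in $b$, hence
independent of $b$. By construction, it is unchanged by the equivalence of
Theorem~\ref{thm:local} and by restriction to non-empty convex open subsets of
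$\cP_M$.

\begin{definition}\label{def:realization}
  Let $\cP\subseteq\cA$ be convex, $\Lambda\subseteq\fa$ a subgroup and
  $U\subseteq\cP$ open. A \emph{realization of $(\cP,\Lambda)$ over $U$} is a
  \qH\ $K\tau$-manifold $M$ such that $m_+$ induces a homeomorphism $M/K\to U$
  and such that the recipe above yields $\Lambda$ for all $b\in U$ in the
  relative interior of $\cP$.
\end{definition}

This condition is local on $U$. For $U$ convex and non-empty it says, by
Lemma~\ref{lem:homeo}, that $M$ is convex and multiplicity free with
$(\cP_M,\Lambda_M)=(U,\Lambda)$. The empty manifold is the realization over
$\varnothing$.

\section{Local models}

Let $L$ be a compact connected Lie group with a chosen Weyl chamber. An
irreducible affine $L^\CC$-variety $X$ is \emph{spherical} if $\CC[X]$ is a
multiplicity free module. The highest weights of $\CC[X]$ span a convex cone
$\cP_X$ and a group $\Lambda_X$.

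\begin{definition}
  Let $\cP\subseteq\cA$ be a subset and $\Lambda\subseteq\fa$ a subgroup. The
  pair $(\cP,\Lambda)$ is \emph{spherical in $a\in\cP$} if there is a smooth
  affine spherical $K_{a\tau}^\CC$-variety $X$ such that $\Lambda=\Lambda_X$
  and such that $\cP$ and $a+\cP_X$ agree in a neighborhood of $a$ in
  $\fa$. The pair is \emph{spherical} if $\cP$ is non-empty and connected and
  this holds for all $a\in\cP$. It is \emph{convex} if $\cP$ is.
\end{definition}

Here are the results on Hamiltonian manifolds which we import. All three
concern only a neighborhood of one point of the momentum image.

\begin{theorem}\label{thm:input}
  Let $N$ be a convex multiplicity free Hamiltonian $L$-manifold with
  $0\in\cP_N$.
  \begin{enumerate}
  \item There is a smooth affine spherical $L^\CC$-variety $X$ such that
    $\Lambda_N=\Lambda_X$ and such that $\cP_N$ and $\cP_X$ agree in a
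    neighborhood of $0$. Every smooth affine spherical $L^\CC$-variety is
    related in this way to some such $N$.
  \item If $N'$ is a second such manifold with
    $(\cP_{N'},\Lambda_{N'})=(\cP_N,\Lambda_N)$, then $N_U\cong N'_U$ for some
    open neighborhood $U$ of $0$ in $\cP_N$.
  \item There are a convex open neighborhood $\cP$ of $0$ in $\cP_N$ and a
    finite root system $\Phi$ in $V=\RR\Lambda_N$ such that $\Lambda_N$, $\Phi$
    and $\cP$ are as in Section~\ref{sec:extension}, and such that the sheaf
    $U\mapsto\Aut(N_U)$ on $\cP$ is isomorphic to the sheaf $\fL$ of
    Definition~\ref{def:L}.
  \end{enumerate}
\end{theorem}

Part \emph{a)} goes back to Brion \cite{Br} and Sjamaar \cite{Sj}; see
\cite[Lemma~2.5, Thms.~2.6 and 11.2]{Kn11}. Part \emph{b)} is
\cite[Thm.~2.4]{Kn11} and rests on Losev's theorem \cite{Lo}. Part \emph{c)} is
\cite[Thm.~9.2]{Kn11}, in the explicit form in which it is quoted in
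\cite[\S\S1.3, 2.6]{Kn22}. Concretely, $A$ is a quotient of the maximal torus,
and for $b$ in the relative interior of $\cP_N$ a section $\phi$ acts on
$\mu^{-1}(b)$ by $\phi(b)\in A$.

We transfer this to the \qH\ setting. Let $(\cP,\Lambda)$ be a convex pair, let
$a\in\cP$, and let $U\subseteq\cP\cap U_a$ be a convex open neighborhood of
$a$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:homeo}, the realizations over
$U$ correspond to the convex multiplicity free Hamiltonian $K_{a\tau}$-manifolds
with invariants $(U-a,\Lambda)$. So Theorem~\ref{thm:input}\,\emph{a)} becomes:

\begin{corollary}\label{cor:localexistence}
  A convex pair $(\cP,\Lambda)$ is spherical in $a\in\cP$ if and only if it has
  a realization over some open neighborhood of $a$.\qed
\end{corollary}

If $M$ and $M'$ have the same momentum image, an \emph{isomorphism near $D$} means
an isomorphism $M_O\to M'_O$, where $O$ is an open neighborhood of $D$.

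\begin{corollary}\label{cor:localextension}
  Let $M$ and $M'$ be realizations of $(\cP,\Lambda)$ over $\cP$. Then every
  $a\in\cP$ has an open neighborhood $U$ with the following property. If
  $D\subseteq U$ is compact and convex, possibly empty, then every isomorphism
  near $D$ agrees near $D$ with an isomorphism $M_U\to M'_U$.
\end{corollary}

\begin{proof}
  Let $N$ and $N'$ be the Hamiltonian manifolds corresponding to the restrictions
  of $M$ and $M'$ to $\cP\cap U_a$. Choose $U$ convex and so small that parts
  \emph{b)} and \emph{c)} of Theorem~\ref{thm:input} apply over $U-a$. By \emph{b)}
  there is an isomorphism $j:M_U\to M'_U$. If $\phi$ is an isomorphism near $D$,
  then by \emph{c)} the automorphism $j^{-1}\phi$ is a section of $\fL$ near
  $D-a$. By Lemma~\ref{lem:extension} it agrees near $D$ with some
  $\gamma\in\Aut(M_U)$. Then $j\gamma$ is the required isomorphism.
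\end{proof}

\section{The classification theorem}

We can now state and prove Knop's theorem \cite[\S2.6]{Kn22}.

\begin{theorem}\label{thm:main}
  Let $K$ be a simply connected compact Lie group with an automorphism $\tau$ and
  alcove $\cA\subseteq\fa$. Then $M\mapsto(\cP_M,\Lambda_M)$ is a bijection from
  the isomorphism classes of convex multiplicity free \qH\ $K\tau$-manifolds onto
  the convex spherical pairs.
\end{theorem}

The compact case follows as in \cite{Kn22}.

\begin{corollary}
  The compact multiplicity free \qH\ $K\tau$-manifolds correspond to the pairs
  $(\cP,\Lambda)$ such that $\cP\subseteq\cA$ is a non-empty polytope and the pair
  is spherical in each vertex of $\cP$.
\end{corollary}

\begin{proof}
  If $M$ is compact and connected, then $\cP_M$ is a convex polytope
  \cite[Thm.~4.4]{Me}. Conversely, a convex multiplicity free $M$ with compact
  $\cP_M$ is compact by Lemma~\ref{lem:homeo}. It remains to see that sphericity
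  can be tested at the vertices of a polytope $\cP$. The set of points in which
  $(\cP,\Lambda)$ is spherical is open by Corollary~\ref{cor:localexistence}. It is
  a union of open faces of $\cP$, since $K_{a\tau}$, its chamber and
  $\RR_{\ge0}(\cP-a)$ are constant along these. So it equals $\cP$ if it contains
  all vertices.
\end{proof}

We deduce Theorem~\ref{thm:main} from the following sharper form of its uniqueness
part.

\begin{theorem}\label{thm:extension}
  Let $M$ and $M'$ be convex multiplicity free \qH\ $K\tau$-manifolds with the same
  pair $(\cP,\Lambda)$. Let $C\subseteq\cP$ be compact and convex, possibly
  empty. Then every isomorphism $\phi$ near $C$ agrees near $C$ with an isomorphism
  $M\to M'$.
\end{theorem}

\begin{proof}
  Let $\cU$ be the cover of $\cP$ by the open sets of
  Corollary~\ref{cor:localextension}. Call a compact convex set $Q$ with
  $C\subseteq Q\subseteq\cP$ good if $\phi$ agrees near $C$ with an isomorphism near
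  $Q$. Conditions \emph{a)} and \emph{b)} of Lemma~\ref{lem:caps} are clear.

  For \emph{c)}, let $\phi^-$ be an isomorphism near $Q^-$ which agrees with $\phi$
  near $C$, and let $Q^+\subseteq U\in\cU$. The set $D:=Q^-\cap Q^+$ is compact,
  convex and contained in $U$. So there is an isomorphism $\phi^+:M_U\to M'_U$ which
  agrees with $\phi^-$ over an open neighborhood $O$ of $D$. By compactness, the
  intersection of the $\varepsilon$-neighborhoods of $Q^-$ and $Q^+$ lies in $O$ for
  small $\varepsilon$. The restrictions of $\phi^-$ and $\phi^+$ to these
  neighborhoods glue to an isomorphism near $Q$. Thus $Q$ is good.

  By Lemma~\ref{lem:caps}, an isomorphism near a compact convex set can therefore be
  extended to any larger compact convex set. Now $\cP\cong M/K$ is locally compact,
  so there is an exhaustion \eqref{eq:exhaust} with $C_1=C$. Starting with
  $\phi_1=\phi$, we find isomorphisms $\phi_n$ near $C_n$ with $\phi_{n+1}=\phi_n$
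  near $C_n$. The restrictions of the $\phi_{n+1}$ to $M_{U_n}$ are compatible and
  define the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The pair $(\cP_M,\Lambda_M)$ is spherical by
  Corollary~\ref{cor:localexistence}. It determines $M$ by
  Theorem~\ref{thm:extension} with $C=\varnothing$.

  Now let $(\cP,\Lambda)$ be convex and spherical, and let $\cU$ consist of the open
  subsets of $\cP$ over which there is a realization. By
  Corollary~\ref{cor:localexistence} they cover $\cP$. In particular, $\cP$ is locally
  compact. Call a compact convex set good if it lies in a member of $\cU$. We apply
  Lemma~\ref{lem:caps} with $C=\varnothing$. Again \emph{a)} and \emph{b)} are clear.

  In the situation of \emph{c)}, the sets $Q^\pm$ have convex open neighborhoods
  $U^\pm$ with realizations $M^\pm$. Since $U^-\cap U^+$ is convex, the restrictions
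  of $M^-$ and $M^+$ to it are isomorphic, by the uniqueness just proved. Glue $M^-$
  and $M^+$ along any such isomorphism. The result is Hausdorff: two points with
  different images in $\cP$ are separated by $m_+$, and two points with the same image
  lie in a common piece. So it is a realization over $U^-\cup U^+$, and $Q$ is good.

  Thus all compact convex subsets of $\cP$ are good. In an exhaustion
  \eqref{eq:exhaust} we have $U_n\subseteq C_{n+1}$, so there is a realization $M_n$
  over each $U_n$. By uniqueness, $M_n$ is isomorphic to the open subset
  $(M_{n+1})_{U_n}$ of $M_{n+1}$. The union of the resulting chain
  $M_1\subseteq M_2\subseteq\cdots$ is a realization over $\cP$.
\end{proof}

\section{An example}

An example from \cite[\S2.7]{Kn22} shows what is gained by keeping the caps small. Let
$K=\mathrm{SU}(3)$ with trivial twist, let $\cP=\cA$, and let $\Lambda$ be the weight
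lattice. At each vertex of the triangle $\cA$, the root system of
Theorem~\ref{thm:input}\,\emph{c)} has one simple root. These three roots add up to
zero; they are the gradients of the simple roots of an affine root system of type
$\mathsf{A}_2^{(1)}$. The equations \eqref{eq:xi} for all three of them are therefore in
general inconsistent, and the proof of Lemma~\ref{lem:extension} cannot be run on the
whole triangle. A small cap contains at most one vertex, so at most one of the three
equations has to be solved at a time.

\end{document}
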